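\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\meas}{meas}

\begin{document}
\title[Intermediate-scale statistics of lacunary sequences]{Short proofs for the intermediate-scale statistics of real-valued lacunary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(a_n)_{n=1}^\infty$ be a lacunary sequence of positive real numbers. Yesha proved that the number variance of $\alpha a_1,\dots,\alpha a_N$ modulo one, in intervals of length $L/N$ with $L=O(N^{1-\epsilon})$, is asymptotic to $L$ with high probability in $\alpha$. We give a one-page proof which needs no count of solutions to Diophantine inequalities. A second elementary argument proves Yesha's almost sure variance asymptotics and central limit theorem together. It extends both to the range $L=O(N^{1-\epsilon})$ and removes the regularity assumptions on $L$.
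\end{abstract}

\maketitle

\section{Introduction}

A sequence of real numbers is uniformly distributed modulo one if, in the limit, each subinterval of $[0,1)$ receives a share of its fractional parts equal to the length of that subinterval. By the metric theory which originates with Weyl \cite{Weyl}, almost every dilate $(\alpha a_n)_{n=1}^\infty$ of a well-spaced sequence has this property. Throughout this paper $(a_n)_{n=1}^\infty$ is a real-valued \emph{lacunary} sequence: for some constant $C>1$,
\[
a_1>0,\qquad a_{n+1}\ge Ca_n\quad(n\ge1).
\]

Typical dilates of such a sequence resemble independent uniform points even at the scale $1/N$ of the mean gap. Rudnick and Zaharescu \cite{RZ1,RZ2} showed that their correlations are Poissonian when the $a_n$ are integers. The real-valued case is due to Rudnick and Technau \cite{RT} for the pair correlation, and to Chaubey and Yesha \cite{CY} for all orders.

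The intermediate scales $L/N$, where $L=L(N)>0$, were investigated by Yesha \cite{Yesha}. With $\chi$ the indicator function of $[-1/2,1/2]$, the counting function and the \emph{number variance} are
\begin{align*}
S_N(L,\alpha)(x)&=\sum_{n=1}^N\sum_{k\in\mathbb Z}\chi\left(\frac{\alpha a_n-x+k}{L/N}\right),\\
\Sigma_N^2(L,\alpha)&=\int_0^1\bigl(S_N(L,\alpha)(x)-L\bigr)^2\,dx.
\end{align*}
Our first aim is a short proof of the following result.

\begin{thm}[{\cite[Theorem 1.1]{Yesha}}]\label{thm:prob}
Let $\epsilon,\delta>0$, let $I$ be a bounded interval, and suppose that $L=O(N^{1-\epsilon})$. Then, as $N\to\infty$,
\begin{equation}\label{eq:prob}
\meas\left\{\alpha\in I:\left|\Sigma_N^2(L,\alpha)-L\right|>\delta L\right\}=O_{\delta,\epsilon,I}\bigl(N^{-\epsilon/2}\bigr).
\end{equation}
\end{thm}

The other two theorems of \cite{Yesha} hold for almost all $\alpha$. They give $\Sigma_N^2\sim L$ when $L=O(N^{1/2-\epsilon})$, and a central limit theorem when $L\to\infty$ more slowly than every power of $N$. Each also assumes a bound on $L(N+1)-L(N)$. We prove both in a stronger form.

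\begin{thm}\label{thm:as}
Suppose that $L=O(N^{1-\epsilon})$ for some $\epsilon>0$. Then the measure in \eqref{eq:prob} is $O(N^{-A})$ for every $A>0$, and for almost all $\alpha\in\mathbb R$,
\[
\Sigma_N^2(L,\alpha)=L+o(L)\qquad(N\to\infty).
\]
\end{thm}

\begin{thm}\label{thm:clt}
Suppose that $L\to\infty$ and $L=O(N^{1-\epsilon})$ for some $\epsilon>0$. Then for almost all $\alpha\in\mathbb R$ and all $\beta_1<\beta_2$,
\[
\lim_{N\to\infty}\meas\left\{x\in[0,1):\beta_1\le\frac{S_N(L,\alpha)(x)-L}{\sqrt L}\le\beta_2\right\}=\frac1{\sqrt{2\pi}}\int_{\beta_1}^{\beta_2}e^{-t^2/2}\,dt.
\]
\end{thm}

For \emph{integer} lacunary sequences, the almost sure statement in Theorem \ref{thm:as} is known, even uniformly in $L$. It follows from an additive energy criterion of Aistleitner and Yesha \cite{AY}, which improves on Li and Yesha \cite{LY}. That proof uses bounds for GCD sums, and so relies on integrality. We are not aware of earlier proofs of Theorems \ref{thm:as} and \ref{thm:clt} in the generality stated here. For independent points, the exact range of the almost sure asymptotics was determined by Aistleitner, H\"ormann and Manskova \cite{AHM}.

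Let us compare the arguments. Like \cite{Yesha}, we deduce Theorem \ref{thm:prob} from a Fourier expansion and Chebyshev's inequality. The main work there is to count, following \cite{RZ1,RT}, the near-coincidences between the frequencies $k(a_n-a_j)$. We observe that the frequencies fall into a few classes within which there are no near-coincidences at all, so that orthogonality finishes the proof. This is a two-index version of the classical device of splitting a lacunary sequence into sparser ones.

The almost sure results of \cite{Yesha} are obtained along subsequences and then interpolated. The central limit theorem also needs correlations of all orders, a smoothing argument, and the counting theorem of \cite{CY}. We replace all of these by Proposition \ref{prop:main}, which is proved from scratch. Its ingredients have the following sources. Lemma \ref{lem:newton} is a form of the pointwise inequality behind the square function estimate of Gressman, Pierce, Roos and Yung \cite{GPRY}; see also \cite{Zhang,Pang}. Separating recent from remote indices, and handling the remote ones by counting discontinuities, is the method by which Peres and Yang \cite{PY}, building on Peres and Schlag \cite{PS}, estimate the probability of an empty interval on average over $\alpha$ and $x$. The telescoping identity in Section \ref{sec:clt} is Lindeberg's replacement method.

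Implied constants may depend on $a_1$, $C$, $I$, on the constant in $L=O(N^{1-\epsilon})$, and on the fixed parameters $\epsilon,\delta,A,B,p$. We take $N$ large, and write $e(y)=e^{2\pi iy}$. The norm $\|\cdot\|_p$ is always that of $L^p(I,d\alpha)$.

\section{The number variance -- proof of Theorem \ref{thm:prob}}\label{sec:variance}

Put $\ell=L/N$, so that $0<\ell\le1/2$ for large $N$, and let
\[
f(y)=\sum_{k\in\mathbb Z}\chi\left(\frac{y+k}{\ell}\right)-\ell,\qquad f_n=f(\alpha a_n-x).
\]
Then $S_N-L=f_1+\dots+f_N$. The function $f$ is even and $1$-periodic, has mean zero, and takes only the values $1-\ell$ and $-\ell$. Its convolution square is
\[
g(y)=\int_0^1f(y-x)f(x)\,dx=2\sum_{k\ge1}c_k\cos(2\pi ky),\qquad c_k=\frac{\sin^2(\pi k\ell)}{\pi^2k^2}\le\min\{\ell^2,k^{-2}\}.
\]
Since $\int_0^1f_nf_j\,dx=g(\alpha(a_n-a_j))$ and $g(0)=\ell(1-\ell)$, we have
\begin{equation}\label{eq:fourier}
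\Sigma_N^2(L,\alpha)=L-L\ell+4\operatorname{Re}\sum_{1\le j<n\le N}\sum_{k\ge1}c_k\,e\bigl(\alpha k(a_n-a_j)\bigr).
\end{equation}
With $\kappa=1-1/C$, lacunarity gives
\begin{equation}\label{eq:gap}
\kappa a_n\le a_n-a_j\le a_n\qquad(j<n).
\end{equation}

\begin{lem}\label{lem:separation}
Let $H\ge1$, and let $q$ be an integer with $C^q\ge2H/\kappa$. Sort the triples $(k,n,j)$ with $1\le k\le H$ and $1\le j<n\le N$ into $q^2$ classes according to
\[
n\bmod q\qquad\text{and}\qquad\min\{n-j,q\}.
\]
Then the frequencies $k(a_n-a_j)$ of distinct triples in one class differ by at least $\kappa a_1/2$.
\end{lem}

\begin{proof}
Note that $Ha_m\le\kappa a_n/2$ whenever $m\le n-q$. Let $\lambda,\lambda'$ be the frequencies of distinct triples $(k,n,j)$, $(k',n',j')$ in one class, with $n'\le n$.

If $n'<n$, then $n'\le n-q$, so $\lambda'\le\kappa a_n/2$, whereas $\lambda\ge\kappa a_n$.

If $n'=n$ and either $k=k'$ or $j=j'$, then $\lambda-\lambda'$ is a non-zero integer multiple of the difference of two distinct terms of the sequence, and \eqref{eq:gap} applies.

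Otherwise $n'=n$, $k\ne k'$ and $j\ne j'$. The definition of the classes forces $j,j'\le n-q$, and so $|\lambda-\lambda'|\ge a_n-\max\{ka_j,k'a_{j'}\}\ge a_n/2$.
\end{proof}

For finitely many frequencies $\lambda_r$ separated by at least $\kappa a_1/2$, we have the classical bound (cf.\ \cite{Ingham})
\begin{equation}\label{eq:bessel}
\Bigl\|\sum_rd_r\,e(\alpha\lambda_r)\Bigr\|_2^2\ll\sum_r|d_r|^2.
\end{equation}
To see this, fix $0<\sigma\le\kappa a_1/2$ so small that $\rho(\alpha)=\sin^2(\pi\sigma\alpha)/(\pi\sigma\alpha)^2$ is at least $1/2$ on $I$. As $\widehat\rho$ vanishes outside $(-\sigma,\sigma)$, the exponentials are orthogonal in $L^2(\mathbb R,\rho\,d\alpha)$.

\begin{proof}[Proof of Theorem \ref{thm:prob}]
Take $H=N/\ell^2$, and the least $q$ allowed in Lemma \ref{lem:separation}. Since $\ell\ll N^{-\epsilon}$, we have $q\ll\log(1/\ell)$. The terms of \eqref{eq:fourier} with $k>H$ contribute $O(N^2/H)=O(L\ell)$. To the remaining terms we apply \eqref{eq:bessel}, one class at a time. As $\sum_kc_k^2\le\ell^2\sum_kc_k\le\ell^3$, this gives
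\[
\left\|\Sigma_N^2-L\right\|_2\ll L\ell+q^2\bigl(N^2\ell^3\bigr)^{1/2}\ll q^2L\ell^{1/2}.
\]
By Chebyshev's inequality, the measure in \eqref{eq:prob} is $\ll\ell\log^4(1/\ell)\ll\ell^{1/2}\ll N^{-\epsilon/2}$.
\end{proof}

\section{Higher moments -- proof of Theorem \ref{thm:as}}\label{sec:moments}

We keep the notation $\ell,f,f_n,g,\kappa$, but make no further use of Lemma \ref{lem:separation} or Theorem \ref{thm:prob}. From now on
\[
q=\lceil\log^2N\rceil,\qquad Z_n=f_1+\dots+f_n,
\]
with $Z_n=0$ for $n\le0$. In proving Theorems \ref{thm:as} and \ref{thm:clt} we may assume that $\epsilon<1$. Both will follow from the next estimate.

\begin{prop}\label{prop:main}
Let $0<\epsilon<1$, $A>0$ and $L=O(N^{1-\epsilon})$. For $1$-Lipschitz functions $v_1,\dots,v_N:\mathbb R\to\mathbb R$, put
\[
R(\alpha)=\sum_{n=1}^N\int_0^1f_n\,v_n(Z_{n-1})\,dx.
\]
Then, uniformly in the choice of the $v_n$,
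\[
\meas\bigl\{\alpha\in I:|R(\alpha)|>LN^{-\epsilon/4}\bigr\}\ll N^{-A}.
\]
\end{prop}

We begin with an inequality for real numbers (cf.\ \cite{GPRY}).

\begin{lem}\label{lem:newton}
For every even $p\ge2$ there is a constant $K_p$ such that every finite real sequence $(u_n)$ satisfies
\[
\Bigl(\sum_nu_n\Bigr)^p\le2\,p!\sum_{n_1<\dots<n_p}u_{n_1}\cdots u_{n_p}+K_p\Bigl(\sum_nu_n^2\Bigr)^{p/2}.
\]
\end{lem}

\begin{proof}
Let $s_i=\sum_nu_n^i$, and let $E$ be the sum over $n_1<\dots<n_p$. By Newton's identities, $p!E-s_1^p$ is a linear combination, with coefficients depending only on $p$, of products $s_1^rs_{i_1}\cdots s_{i_m}$ with $r\le p-2$, $i_1,\dots,i_m\ge2$ and $r+i_1+\dots+i_m=p$. Since $|s_i|\le s_2^{i/2}$ for $i\ge2$, such a product has modulus at most $|s_1|^rs_2^{(p-r)/2}$. Young's inequality now gives $|p!E-s_1^p|\le\frac12s_1^p+O_p(s_2^{p/2})$, and the lemma follows.
\end{proof}

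In our applications, the sum over distinct indices has a negligible integral, because the factor with the largest index oscillates much faster than the others.

\begin{lem}\label{lem:square}
Let $\nu$ be a probability measure on $[0,1]$. For $1\le n\le N$, let $\kappa a_n\le b_n\le a_n$, and let $G_n(\alpha,x)$ be a real Borel function with $|G_n|\le N$. Suppose that $G_n(\cdot,x)$ is a step function with $O(C^{-q}a_n)$ discontinuities in $I$, uniformly in $n$ and $x$. Put
\[
F_n(\alpha)=\int f(\alpha b_n-x)\,G_n(\alpha,x)\,d\nu(x).
\]
Then for every even $p\ge2$ and every $B>0$,
\[
\Bigl\|\sum_nF_n\Bigr\|_p\ll q\Bigl\|\sum_nF_n^2\Bigr\|_{p/2}^{1/2}+N^{-B}\le q\sqrt N\max_n\|F_n\|_p+N^{-B}.
\]
\end{lem}

\begin{proof}
Let $n_1<\dots<n_p=n$ be congruent modulo $q$, and fix $x_1,\dots,x_p$. Write
\[
\prod_{i=1}^pf(\alpha b_{n_i}-x_i)\,G_{n_i}(\alpha,x_i)=f(\alpha b_n-x_p)\,P(\alpha),
\]
where $P$ collects the other factors, so that $|P|\le N^p$. The function $\alpha\mapsto f(\alpha b_m-x)$ has $O(a_m)$ discontinuities in $I$, and $a_1\le a_{n_i}\le C^{-q}a_n$ for $i<p$. Hence $I$ splits into $O(C^{-q}a_n)$ intervals on which $P$ is constant. The integral of $f(\alpha b_n-x_p)$ over any interval has modulus at most $1/b_n$, since full periods contribute nothing. Integrating first in $\alpha$ and then in the $x_i$, we get
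\[
\int_IF_{n_1}\cdots F_{n_p}\,d\alpha\ll N^pC^{-q}.
\]
For each residue $r$, Lemma \ref{lem:newton} therefore yields
\[
\Bigl\|\sum_{n\equiv r\ (\mathrm{mod}\ q)}F_n\Bigr\|_p^p\ll N^{2p}C^{-q}+\Bigl\|\sum_nF_n^2\Bigr\|_{p/2}^{p/2}.
\]
Take $p$-th roots and sum over $r$. As $C^{-q}$ decays faster than every power of $N$, this proves the first inequality. The second is the triangle inequality in $L^{p/2}(I)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Since $\int_0^1f_n\,dx=0$, we may assume that $v_n(0)=0$, and hence $|v_n(s)|\le|s|$. We will use the bounds
\begin{equation}\label{eq:f}
f^2\le|f|\le f+2\ell,\qquad\int_0^1|f|\le2\ell,\qquad|g|\le\ell.
\end{equation}
First we dispose of very small $L$. By periodicity and \eqref{eq:gap},
\[
\|R\|_1\le\sum_{j<n}\int_0^1\int_I\bigl|f(\alpha(a_n-a_j)-x)f(x)\bigr|\,d\alpha\,dx\ll N^2\ell^2=L^2,
\]
so Markov's inequality suffices if $L\le N^{-A-1}$. Assume then that $\ell>N^{-A-2}$. Fix an even $p\ge2$, and take $B=A+2$ in Lemma \ref{lem:square}, so that its error term is at most $\ell$.

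Replacing $v_n(Z_{n-1})$ by $v_n(Z_{n-q})$ changes it by at most the sum of $|f_j|$ over $n-q<j<n$, $j\ge1$. By \eqref{eq:f},
\[
\int_0^1|f_nf_j|\,dx\le\int_0^1(f_n+2\ell)(f_j+2\ell)\,dx=g(\alpha(a_n-a_j))+4\ell^2.
\]
Consequently
\begin{equation}\label{eq:split}
|R|\le|W|+\sum_{h=1}^{q-1}|U_h|+4qN\ell^2,
\end{equation}
where
\[
W=\sum_{n=1}^N\int_0^1f_n\,v_n(Z_{n-q})\,dx,\qquad U_h=\sum_{h<n\le N}g\bigl(\alpha(a_n-a_{n-h})\bigr).
\]
We now apply Lemma \ref{lem:square} three times.

(i) Let $\nu$ be Lebesgue measure. Take $b_n=a_n-a_{n-h}$, $G_n=f(x)$ for $n>h$, and $b_n=a_n$, $G_n=0$ for $n\le h$. Then $\sum_nF_n=U_h$ and $|F_n|\le\ell$, so
\[
\|U_h\|_p\ll q\sqrt N\,\ell.
\]

(ii) Fix $x$ and $m\le N$, and let $\nu$ be the unit mass at $x$. Take $b_n=a_n$, with $G_n=1$ for $n\le m$ and $G_n=0$ otherwise. Then $\sum_nF_n=Z_m$, and $\sum_nF_n^2\le Z_m+2L$ by \eqref{eq:f}. Since $I$ is bounded, we obtain $\|Z_m\|_p\ll q(\|Z_m\|_p+L)^{1/2}+1$. Thus, uniformly in $x$ and $m$,
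\[
\|Z_m\|_p\ll q^2\bigl(1+\sqrt L\bigr).
\]

(iii) Let $\nu$ be Lebesgue measure, $b_n=a_n$ and $G_n=v_n(Z_{n-q})$, so that $\sum_nF_n=W$. Here $|G_n|\le|Z_{n-q}|\le N$. The function $G_n(\cdot,x)$ vanishes for $n\le q$, and otherwise has $\ll a_1+\dots+a_{n-q}\ll C^{-q}a_n$ discontinuities, as required. By H\"older's inequality in $x$, together with $|f|\le1$ and \eqref{eq:f},
\[
|F_n|^p\le(2\ell)^{p-1}\int_0^1|Z_{n-q}|^p\,dx.
\]
Integrating over $I$ and using (ii) gives $\|F_n\|_p\ll q^2\ell^{1-1/p}(1+\sqrt L)$, whence
\[
\|W\|_p\ll q^3\sqrt N\,\ell^{1-1/p}\bigl(1+\sqrt L\bigr).
\]

The last bound also covers the other terms of \eqref{eq:split}, by (i) and because $\sqrt N\ell\le\sqrt L$. Therefore
\[
\|R\|_p\ll q^3\ell^{-1/p}L\,\frac{1+\sqrt L}{\sqrt N}\ll q^3N^{(A+2)/p}\,LN^{-\epsilon/2}.
\]
By Markov's inequality, the measure in question is $\ll q^{3p}N^{A+2-p\epsilon/4}$. This is $O(N^{-A})$ once $p$ is large enough in terms of $A$ and $\epsilon$.
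\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:as}]
Integrating $Z_N^2=\sum_nf_n^2+2\sum_nf_nZ_{n-1}$ in $x$ gives
\[
\Sigma_N^2(L,\alpha)=L-L\ell+2R(\alpha),
\]
where $R$ is formed with $v_n(s)=s$. By Proposition \ref{prop:main}, we have $\Sigma_N^2-L\ll LN^{-\epsilon/4}$ outside a subset of $I$ of measure $O(N^{-A})$. This proves the first assertion. The second follows from the Borel--Cantelli lemma with $A=2$, as $I$ is arbitrary.
\end{proof}

\section{The characteristic function -- proof of Theorem \ref{thm:clt}}\label{sec:clt}

By L\'evy's continuity theorem, it is enough to show that for almost all $\alpha$ the characteristic functions
\[
\varphi_N(t)=\int_0^1e^{itZ_N/\sqrt L}\,dx
\]
converge to $e^{-t^2/2}$ at every real $t$.

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Fix $t\ne0$ and put $\theta=t/\sqrt L$. Since $f$ takes only two values and has mean zero,
\[
e^{i\theta f}=z+wf,\qquad\text{where}\quad z=\int_0^1e^{i\theta f(y)}\,dy,\quad w=e^{i\theta(1-\ell)}-e^{-i\theta\ell}.
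\]
Thus $e^{i\theta Z_n}-ze^{i\theta Z_{n-1}}=wf_ne^{i\theta Z_{n-1}}$. Multiplying by $z^{N-n}$, summing over $n$ and integrating in $x$, we find that
\[
\varphi_N(t)-z^N=\theta^2\sum_{n=1}^N\int_0^1f_n\,v_n(Z_{n-1})\,dx,\qquad v_n(s)=\theta^{-2}wz^{N-n}e^{i\theta s}.
\]
As $|z|\le1$ and $|w|\le|\theta|$, the real and imaginary parts of $v_n$ are $1$-Lipschitz. Proposition \ref{prop:main} and the Borel--Cantelli lemma show that, for almost all $\alpha$ and all sufficiently large $N$,
\[
\bigl|\varphi_N(t)-z^N\bigr|\le2\theta^2LN^{-\epsilon/4}=2t^2N^{-\epsilon/4}.
\]
Moreover $\theta\to0$, $\ell\to0$ and $\theta^2\ell=t^2/N$, so Taylor's formula gives
\[
z=1-\tfrac12\theta^2\ell(1-\ell)+O\bigl(|\theta|^3\ell\bigr)=1-\frac{t^2+o(1)}{2N}.
\]
Hence $z^N\to e^{-t^2/2}$.

It follows that, for almost all $\alpha$, we have $\varphi_N(t)\to e^{-t^2/2}$ at every rational $t$. Finally, $|\varphi_N'|\le(\Sigma_N^2/L)^{1/2}$ by the Cauchy--Schwarz inequality, and for almost all $\alpha$ this is bounded in $N$ by Theorem \ref{thm:as}. The convergence therefore extends to every real $t$.
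\end{proof}

\end{document}
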